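\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,fullpage}
\usetikzlibrary{decorations.markings}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\tikzset{ar/.style={postaction={decorate},decoration={markings,
  mark=at position #1 with {\arrow{latex}}}},ar/.default=.65}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\WA}{\mathscr{W}^{\mathcal A}_{\hat S}}
\newcommand{\Hive}{\mathbf{Hive}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{A short proof of the correspondence between $\operatorname{SL}_3$-webs and hives}
\author{Claude}
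\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen, Sun and Weng proved that intersection numbers with the edges and tripods of an
ideal triangulation identify the reduced $\operatorname{SL}_3$-webs on a decorated
surface with Knutson--Tao hives, compatibly with flips. We give a short,
self-contained proof. A web is recovered from its local data by Newman's lemma,
applied to the removal of bigons. Edge $3$-colorings then certify one closed formula
for the intersection numbers near an ideal edge, and both the rhombus conditions and
the octahedron relations are read off from that formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kuperberg \cite{K96} described the invariant tensors of $\operatorname{SL}_3$ by
oriented trivalent graphs in a disk, called webs. On a surface, the webs without
small faces give a basis of the skein algebra, by work of Sikora and Westbury
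\cite{SW07}. They play the part that multicurves play for $\operatorname{SL}_2$.

On a decorated surface $\hat S$, a web may end on the boundary intervals (an
$\mathcal A$-web) or at the marked points (an $\mathcal X$-web). Shen, Sun and Weng
\cite{SSW23} defined an intersection pairing between the two kinds and showed that it
provides coordinates on the set $\WA$ of reduced $\mathcal A$-webs. This paper gives a
simpler proof of their theorem.

\subsection{Background}

The duality conjecture of Fock and Goncharov \cite{FG06}, in the form given by
Goncharov and Shen \cite{GS15}, predicts a basis of functions on the
$\operatorname{SL}_3$ character variety indexed by a cone
$\mathcal A^+_{\operatorname{PGL}_3,\hat S}(\mathbb Z^t)$ of tropical points. In the
chart of an ideal triangulation $\T$, this cone is a set $\Hive(\T)$ of hives in the
sense of Knutson and Tao \cite{KT99}. The transition maps $\varphi_{\T',\T}$ between
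charts are composed of octahedron relations. To use webs as the predicted basis, one
has to match them with hives in a way that does not depend on $\T$.

\subsection{Main results}

Let $i_\T([W])$ be the list of intersection numbers of a reduced web $W$ with the
oriented edges of $\T$ and with the inward tripods in its triangles. We prove the
following statement, which is \cite[Theorem 1.1]{SSW23}. Punctures, boundary
intervals and self-folded triangles are all allowed.

\begin{theorem}\label{thm:main}
For every ideal triangulation $\T$ of $\hat S$, the map $i_\T$ is a bijection from
$\WA$ onto $\Hive(\T)$. For any two ideal triangulations,
\[
i_{\T'}=\varphi_{\T',\T}\circ i_\T .
\]
Consequently there is a canonical bijection between $\WA$ and
$\mathcal A^+_{\operatorname{PGL}_3,\hat S}(\mathbb Z^t)$.
\end{theorem}

Like the earlier proofs, ours begins by putting a web in good position with respect
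to $\T$. After that it differs in two ways.

First, we show that the local data of a good position determine the web. In
\cite{SSW23} this step is imported from \cite[Lemma 57]{DS20a}. Here it follows from
the confluence of bigon removal, for which there are four overlaps to inspect
(Lemma \ref{lem:confluence}).

Second, we compute the intersection numbers from a single formula. Let $ac$ be the
diagonal of a quadrilateral $abcd$, and let $\ang{a,u,v}$ be the intersection number
with the tripod on the corners $a,u,v$, which is an arc if a corner is repeated.
Proposition \ref{prop:formula} attaches two numbers $g_u,p_u$ to each corner $u$ and
states that
\[
\ang{a,u,v}=g_u+g_v+\tfrac12\,|p_u-p_v| .
\]
Its proof exhibits a tripod together with an edge coloring that shows the tripod to
be minimal. The rhombus conditions follow by substitution, and the octahedron relation
becomes $|t|=\max\{t,-t\}$. This replaces the study of geodesics in nets and
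necklaces, the shortening of paths and tripods, and the exchange of legs in
\cite[Section 3]{SSW23}.

No theorem about webs is assumed. We quote Newman's lemma, the fact that flips connect
all ideal triangulations, and, for the last sentence of Theorem \ref{thm:main} only,
the description of the tropical cone by hives.

\subsection{Historical comments}

The bijection between reduced webs and hives, and its compatibility with flips, were
first obtained by Douglas and Sun \cite{DS20a,DS20b}, with coordinates defined from a
good position. Frohman and Sikora \cite{FS22} independently found other coordinates.
Good position and the curvature count behind it go back to Kuperberg \cite{K96}, and
were carried to surfaces in \cite{DS20a,FS22}. Section \ref{sec:good} is a condensed
form of their argument and is not new. Drawing ladders as crossing strands, and
removing squares by reordering corner arcs, are ideas from \cite{DS20a}. Sikora and
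Westbury \cite{SW07} applied confluence to linear skein relations. We apply it to a
smaller system, in which a move turns one diagram into one diagram.

Khovanov and Kuperberg \cite{KK99} used flow lines to certify that cut paths in a disk
are minimal. Our Lemma \ref{lem:certificate} extends this idea to tripods, and it can
also be phrased with the height functions of Thurston \cite{T90}. Minimal tripods in
affine buildings, and their likeness to max-flow/min-cut, were studied by Le and
O'Dorney \cite{LO15}.

For disks, the dual graphs of non-elliptic webs are the CAT(0) diskoids of Fontaine,
Kamnitzer and Kuperberg \cite{FKK13}. Early and Lam \cite{EL26} recently showed,
through the geometry of these graphs, that their three-point distance functions
satisfy the tropical Pl\"ucker relations. The octahedron relation is a relation of
this kind. Intersection coordinates for $\mathfrak{sp}_4$ were constructed by
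Ishibashi, Sun and Yuasa \cite{ISY25} using graded skein algebras.

\section{Definitions}

\subsection{Ideal triangulations}

A \emph{decorated surface} $\hat S$ is a compact connected oriented surface with
finitely many marked points, at least one on each boundary component. Interior marked
points are \emph{punctures}; they stand for the unmarked boundary circles of
\cite{SSW23}. The marked points cut the boundary into \emph{boundary intervals}. We
assume that $\hat S$ has an ideal triangulation $\T$.

Let $\tilde S$ be the universal cover of the complement of the marked points. We keep
the vertices of the lifted triangulation as ideal points, at which paths may begin or
end. The corners of a triangle or quadrilateral are always named by means of a lift,
so they are distinct.

The set $\Theta_\T$ has two points on each edge and one point in each triangle. In a
triangle $abc$ we label them by unordered words: $abc$ is the center, and $aab$ is the
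point of the side $ab$ nearer to $a$.

We thicken every interior edge to a \emph{strip}. This is a copy of $[0,1]^2$ whose
two horizontal sides are collapsed to the ends of the edge. The lifted triangles and
strips are glued together in the pattern of a tree.

\subsection{Webs}

\begin{defn}
A \emph{web} (an $\mathcal A$-web) is a compact oriented graph, possibly with closed
loops, embedded in $\hat S$ away from the marked points. Its interior vertices are
trivalent sinks or sources. Its other vertices are univalent and lie on boundary
intervals.

A \emph{face} is a component $f$ of the complement. Let $\tau(f)$ be the number of its
corners at trivalent vertices, and $\nu(f)$ the number of segments in which it meets
the boundary of the surface. The face is \emph{small} if it is a disk without marked
points and $\tau(f)+3\nu(f)<6$. A web is \emph{reduced} if it has no contractible loop
and no small face. The set of homotopy classes of reduced webs is $\WA$.
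\end{defn}

Sinks and sources alternate, so $\tau(f)$ is even when $\nu(f)=0$. Thus the small faces
are the interior $0$-, $2$- and $4$-gons, and the $2$-, $3$- and $4$-gons with one side
on the boundary, as in \cite{SSW23}. Homotopies avoid the marked points and keep
univalent vertices on their boundary intervals.

A \emph{parallel move} exchanges two loop components, or two arc components, that bound
an empty annulus or band without marked points. We write $W\approx W'$ if $W$ and $W'$
are related by isotopies and parallel moves. Such webs are homotopic.

A path crosses a web \emph{positively} at a point where the web is directed toward the
right side of the path, and \emph{negatively} otherwise.

\begin{defn}
Subdivide a triangle into $m^2$ small triangles in the usual way. The dual graph, with
either of its two orientations as a web, is a \emph{honeycomb}. It has $m$ legs on each
side. A web on a triangle is \emph{standard} if it is a disjoint union of at most one
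honeycomb and some \emph{corner arcs}, that is, arcs joining two different sides.

Its \emph{type} consists of seven integers $x\in\mathbb Z$ and $n_u^\pm\ge0$, where $u$
runs over the corners. Here $n_u^+$ and $n_u^-$ count the arcs at $u$ that a path
leaving $u$ crosses positively and negatively. We put $x=m$ if the counterclockwise
boundary crosses the legs positively, $x=-m$ if it crosses them negatively, and $x=0$
if there is no honeycomb.
\end{defn}

The type does not record the order of the arcs at a corner. Put $x_{uv}=\max\{x,0\}$ if
the side from $u$ to $v$ runs counterclockwise, and $x_{uv}=\max\{-x,0\}$ otherwise.
The number of positive crossings of that side is
\begin{equation}\label{eq:count}
n_u^++n_v^-+x_{uv}.
\end{equation}
A choice $\n$ of a type for every triangle of $\T$ is \emph{admissible} if, for each
oriented interior edge, \eqref{eq:count} has the same value on both sides.

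\begin{defn}
A \emph{diagram} $D$ is a web whose edges may have transverse double points, called
\emph{crossings}. Its \emph{resolution} $r(D)$ is the web obtained as in Figure
\ref{fig:moves}: at each crossing, join the two incoming half-edges at a sink, join the
two outgoing ones at a source, and add an edge, the \emph{rung}, from the source to the
sink.

A \emph{ladder} is a diagram in a strip whose strands are oriented graphs of smooth
functions $[0,1]\to(0,1)$, and in which strands running in the same direction are
disjoint. It is \emph{straight} if the functions are affine. A diagram is \emph{good}
if it is a standard web in each triangle and a ladder in each strip.
\end{defn}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw[-latex] (0,1)--(1.3,0); \draw[-latex] (1.3,1)--(0,0);
\node at (1.7,.5) {$\leadsto$};
\begin{scope}[xshift=2.1cm]
\draw[ar] (0,1)--(.65,.78); \draw[ar] (1.3,1)--(.65,.78);
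\draw[ar] (.65,.22)--(.65,.78);
\draw[ar] (.65,.22)--(0,0); \draw[ar] (.65,.22)--(1.3,0);
\end{scope}
\begin{scope}[xshift=5cm]
\draw[-latex] (0,1) to[out=0,in=180] (1.1,0) to[out=0,in=180] (2.2,1);
\draw[-latex] (2.2,0) to[out=180,in=0] (1.1,1) to[out=180,in=0] (0,0);
\node at (2.7,.5) {$\to$};
\draw[ar] (3.2,1)--(4.6,1); \draw[ar] (4.6,0)--(3.2,0);
\end{scope}
\begin{scope}[xshift=11.2cm]
\draw[ar=.3] (0,1)--(1.3,0); \draw[ar=.9] (1.3,1)--(0,0);
\draw[very thick] (1.3,-.25)--(1.3,1.25);
\node at (1.85,.5) {$\to$};
\draw[ar] (2.4,1)--(3.7,1); \draw[ar] (3.7,0)--(2.4,0);
\draw[very thick] (3.7,-.25)--(3.7,1.25);
\end{scope}
\end{tikzpicture}
\caption{Resolving a crossing, removing a lune, and removing a half-lune.}
\label{fig:moves}
\end{figure}

Every good diagram has an admissible type. Conversely, every admissible type occurs:
across each strip, join in order the ends that run in each direction.

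\subsection{Intersections}\label{sec:int}

For a path $\gamma$ transverse to $W$, let $|\gamma|$ be the sum of $\frac13$ for each
positive crossing and $\frac23$ for each negative one. We need only two kinds of
$\mathcal X$-web $V$: an oriented ideal arc, and the \emph{inward tripod} of an ideal
triangle, whose three legs run from the corners to a common center. Let $i(W,V)$ be
the sum of $|\gamma|$ over the edges $\gamma$ of $V$. The pairing of \cite{SSW23} is
\[
\mathbb I([W],[V])=\min i(W',V'),
\]
taken over transverse representatives $W',V'$ of the two homotopy classes.

With $[W]$ fixed, we write $\ang{u,v,w}$ for the pairing with the inward tripod on
$u,v,w$. We regard the arc from $u$ to $v$ as a tripod with center $v$ and two constant
legs, and write $\ang{u,v,v}$ for the pairing with it. The symbol is symmetric in its
entries, and $\ang{u,u,u}=0$.

\begin{defn}
The \emph{intersection map} sends $[W]\in\WA$ to the function $i_\T([W])$ on
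$\Theta_\T$ whose value at the point $uvw$ is $\ang{u,v,w}$.
\end{defn}

\section{Reduced Webs and Hives}

\subsection{Hives}

Let $H$ be a real function on $\Theta_\T$, and set $H(uuu)=0$. For corners $s,u$ of a
triangle $uvw$, possibly equal, define the \emph{rhombus number}
\[
R(s;u)=H(suv)+H(suw)-H(suu)-H(svw).
\]
The function $H$ is a \emph{hive} if the nine rhombus numbers of every triangle are
non-negative integers. The set of hives is $\Hive(\T)$.

Suppose that $\T'$ arises from $\T$ by flipping the diagonal $ac$ of a quadrilateral
$abcd$. The \emph{octahedron relation} at the corner $a$ is
\begin{equation}\label{eq:oct}
H(aac)+H(abd)=\max\{H(aab)+H(acd),\ H(aad)+H(abc)\}.
\end{equation}
Rotating the letters gives the relations at the other corners. Those at $a$ and $c$
determine $H(abd)$ and $H(bcd)$. Those at $b$ and $d$ then determine $H(bbd)$ and
$H(bdd)$. Keeping all other values defines $\varphi_{\T',\T}(H)$. Any two ideal
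triangulations are joined by a sequence of flips \cite{H91}, and in general
$\varphi_{\T',\T}$ is the composite along such a sequence.

\begin{lemma}\label{lem:hive}
For each hive $H$ there is a unique $\n$ such that, in every triangle,
\begin{equation}\label{eq:type}
R(u;u)=n_u^+,\qquad R(u;v)=n_v^-+x_{uv}\quad(u\ne v).
\end{equation}
This $\n$ is admissible, and it determines $H$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the corners of a triangle in counterclockwise order. The difference
\[
R(c;a)-R(b;a)=H(aab)+H(bbc)+H(cca)-H(abb)-H(bcc)-H(caa)
\]
is invariant under rotation of the letters. So \eqref{eq:type} holds exactly when $x$
is this difference, $n_a^+=R(a;a)$, $n_a^-=\min\{R(b;a),R(c;a)\}$, and similarly at $b$
and $c$. The count \eqref{eq:count} is then
\[
R(u;u)+R(u;v)=2H(uuv)-H(uvv).
\]
It depends only on the values of $H$ on the edge $uv$, so $\n$ is admissible. The
counts for the two orientations of the edge determine those two values, and $R(a;a)$
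then determines $H(abc)$.
\end{proof}

\subsection{Good position}\label{sec:good}

\begin{lemma}\label{lem:triangle}
Every reduced web $U$ on a triangle is standard.
\end{lemma}

\begin{proof}
Suppose first that $U$ has an arc component $\alpha$. Deleting $\alpha$ merges two faces
$f_1,f_2$. If the merged face were small, then $f_1,f_2$ would be disks without marked
points and $\nu(f_1)+\nu(f_2)-2\le1$. One of them would be cut off by $\alpha$ alone,
and would be small. Hence $U\setminus\alpha$ is reduced, and it is standard by induction
on the number of arcs. Each of its components meets at least two sides, so $\alpha$
would cut off a small face if both its ends were on one side. Thus $\alpha$ is a corner
arc and $U$ is standard.

Now let $U$ be non-empty and without arcs. It has no loops, so every face has
$\tau\ge1$. Euler's formula for the disk reads
\[
\sum_f\bigl(6\chi(f)-\tau(f)-3\nu(f)\bigr)=6 .
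\]
A positive term comes from a disk with $\tau+3\nu<6$. This face must contain a marked
point, so it has $\nu=1$ and contributes at most $2$. It follows that the marked points
lie in three different faces with $\tau=\nu=1$, and that every other face is a disk with
$(\tau,\nu)=(6,0)$ or $(3,1)$. Glue unit equilateral triangles dually to $U$, one for
each trivalent vertex. The result is a flat disk whose boundary is straight except at
three corners of angle $\pi/3$. It is therefore an equilateral triangle with its usual
subdivision, and $U$ is a honeycomb.
\end{proof}

\begin{lemma}\label{lem:good}
Every reduced web $W$ is isotopic to the resolution of a good diagram.
\end{lemma}

\begin{proof}
Consider the positions of $W$ that are transverse to the sides of the triangles and
restrict to a resolved ladder in each strip. They exist, since the strips may be taken
thin. Choose one with the fewest points on the sides of the triangles and, subject to
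this, the fewest vertices inside the triangles.

By Lemma \ref{lem:triangle}, it is enough to show that the restriction to each triangle
is reduced. A loop or small face of the restriction is a contractible loop or small face
of $W$, unless it is a face $f$ with $\nu(f)=1$ lying against a side $e$ of a strip.

If $\tau(f)=2$, then $f$ is bounded by two oppositely directed legs and an edge joining
them. Push this edge and its two vertices into the strip. This adds a crossing to the
ladder, keeps the number of points on $e$, and removes two vertices from the triangle.

If $\tau(f)\le1$, first move the other side of the strip next to $e$. This does not
change the number of points on the sides, because a ladder has equally many ends on its
two sides. Then push the arc or vertex of $f$ across the thin strip, which lowers that
number. Both cases contradict our choice.
\end{proof}

\subsection{Gluing}

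At a crossing, two opposite quadrants are bounded by one incoming and one outgoing
half-edge. Call them \emph{mixed}. A \emph{lune} of a diagram is a face without marked
points whose closure is an embedded bigon, with its two corners at mixed quadrants and
no other crossing or vertex on its sides. A \emph{half-lune} is defined likewise, with
one of the two corners replaced by a segment of a boundary interval. A \emph{move}
removes a lune or half-lune, as in Figure \ref{fig:moves}.

A diagram is \emph{irreducible} if it admits no move. Lunes and half-lunes resolve to
small faces, so $D$ is irreducible whenever $r(D)$ is reduced. We extend $\approx$ to
diagrams, allowing parallel moves of components without crossings. Then $D\approx D'$
implies $r(D)\approx r(D')$.

\begin{lemma}\label{lem:confluence}
If two irreducible diagrams are connected by isotopies, moves and inverse moves, then
they are related by $\approx$.
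\end{lemma}

\begin{proof}
A parallel move takes place away from all lunes and half-lunes, so the moves define a
rewriting system on $\approx$-classes. It terminates, because moves lower the number of
crossings. Newman's lemma \cite{N42} says that each connected component of a terminating
system has a unique irreducible element, provided that the results of any two moves from
one element can be brought to a common element by further moves. We check this
condition.

Moves at faces with no common crossing commute. Two different faces with a common
crossing occupy its two mixed quadrants, so they lie end to end between the same two
strands. There are four cases.
\begin{enumerate}
\item \emph{Two lunes with one common crossing.} Either move leaves one of three
consecutive crossings, and the results are isotopic.
\item \emph{A lune and a half-lune.} Removing the half-lune turns the lune into a
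half-lune. Removing that as well has the same effect as removing the lune at the start.
\item \emph{Two lunes with two common crossings.} The strands are two loops in an
annulus, since $\hat S$ is oriented. The two results differ by a parallel move.
\item \emph{Two half-lunes.} The strands are two arcs in a band. The two results differ
by a parallel move.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:connected}
Good diagrams of the same type are connected by isotopies, moves and inverse moves.
\end{lemma}

\begin{proof}
To exchange two consecutive, oppositely directed arcs at a corner, create a lune between
them and slide its two crossings out of the triangle. Each crossing enters a ladder, or
reaches the boundary and is removed with a half-lune. In this way we make the two
diagrams agree in all triangles.

In each strip, corresponding strands now have the same ends. Interpolate linearly
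between the functions that define them. Strands with the same direction stay disjoint.
In particular no triple point occurs, since two of any three strands have the same
direction. After a small perturbation, the ladder changes only at finitely many simple
tangencies of oppositely directed strands. At each of these a lune appears or
disappears.
\end{proof}

\begin{lemma}\label{lem:reduced}
If a good diagram $D$ has the fewest crossings among those of its type, then $r(D)$ is
reduced.
\end{lemma}

\begin{proof}
A loop of $r(D)$ passes through triangles along corner arcs. Its lift never turns back
in the tree of triangles and strips, so it is not contractible.

Suppose that $f$ is a small face, and cut it along the sides of the triangles. A piece
in a strip lies between two consecutive strands and ends, on the left and on the right,
at a rung or a side of the strip. A piece in a triangle is not a hexagon, since $f$ is
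small. It is either a half-hexagon between two adjacent legs of the honeycomb, or it
meets two or three sides. So $f$ is a thickened tree with at least two ends. Each end is
a rung, a half-hexagon or a boundary segment, and these contribute $2$, $3$ and $3$
respectively to $\tau(f)+3\nu(f)$.

This sum is at most $5$, and at most $4$ if $\nu(f)=0$. Hence $f$ is a band from a rung
to a rung, or from a rung to the boundary, with no further corners. In the first case the
two rungs are different: otherwise the band would close up to an annulus, and an edge
would join a vertex to itself. Thus $f$ comes from a lune or half-lune of $D$, which runs
between two consecutive corner arcs whenever it passes through a triangle. Removing it
exchanges these arcs and gives a good diagram of the same type with fewer crossings, a
contradiction.
\end{proof}

For each admissible $\n$, choose a good diagram $D_\n$ of type $\n$ with the fewest
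crossings. We take its ladders to be straight, which is possible because two segments
cross only when their ends force them to. Put $W_\n=r(D_\n)$.

\begin{proposition}\label{prop:list}
Each $W_\n$ is reduced, and each reduced web $W$ satisfies $W\approx W_\n$ for some
$\n$.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{lem:reduced}. By Lemma \ref{lem:good} we may write
$W=r(D)$ with $D$ good, of type $\n$ say. Both $D$ and $D_\n$ are irreducible, because
their resolutions are reduced. Lemmas \ref{lem:connected} and \ref{lem:confluence} give
$D\approx D_\n$.
\end{proof}

\subsection{Colorings}

Let $\tilde W$ be the preimage of a web $W$ in $\tilde S$. A \emph{coloring} gives each
edge of $\tilde W$ a color $1$, $2$ or $3$, with different colors at each trivalent
vertex. It need not be invariant under deck transformations. A path is
\emph{$k$-tight} if every edge that it crosses negatively has color $k$, and no edge that
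it crosses positively has color $k$.

\begin{lemma}\label{lem:certificate}
Let $V$ be an ideal arc or inward tripod transverse to $W$, and let
$\gamma_1,\gamma_2,\gamma_3$ be the legs of a lift of $V$. If $\tilde W$ has a coloring
for which each $\gamma_k$ is $k$-tight, then $i(W,V)=\mathbb I([W],[V])$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the chain on $\tilde W$ with coefficient $-\frac23$ on edges of color $k$
and $\frac13$ on the other edges. The coefficients at a trivalent vertex add up to zero,
so $Z_k$ is a locally finite cycle relative to $\partial\tilde S$. Also
$Z_1+Z_2+Z_3=0$. Let $\gamma\cdot Z_k$ be the algebraic intersection number, formed with
the signs of the crossings. Comparing crossing by crossing gives
$\gamma\cdot Z_k\le|\gamma|$, with equality exactly when $\gamma$ is $k$-tight.
Therefore, with a bar denoting reversal,
\[
i(W,V)\ \ge\ \sum_k\gamma_k\cdot Z_k
=(\gamma_1\bar\gamma_3)\cdot Z_1+(\gamma_2\bar\gamma_3)\cdot Z_2 .
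\]
The two paths on the right join ideal points. So the right side is unchanged by
homotopies of $V$, and by homotopies of $W$ if we carry the coloring along. It is thus a
lower bound for all pairs of representatives, and the given pair attains it.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $W$ be the resolution of a good diagram. A coloring of $\tilde W$ over a connected
union of triangles and strips extends to all of $\tilde W$.
\end{lemma}

\begin{proof}
The pieces form a tree, so it suffices to extend a coloring of the edges meeting one side
of a piece across that piece. We use the following step. If an edge has exactly one
colored neighbor at each end, give it a color different from both, and give its two other
neighbors the colors that are then forced.

In a strip, apply the step to the rungs in order, starting from the given side. In a
triangle, corner arcs impose no condition. In a honeycomb of size $m$, the row of vertices
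along the given side is a path $y_1z_1y_2\cdots z_{m-1}y_m$, with the colored legs at the
$y_j$. Complete the coloring at $y_1$, and apply the step to
$z_1y_2,\dots,z_{m-1}y_m$ in turn. What remains is a honeycomb of size $m-1$ whose legs
on one side are colored, and we finish by induction.
\end{proof}

\subsection{From webs to hives}

Let $W=W_\n$. Fix an oriented edge $ac$ of the lifted triangulation, with adjacent
triangles $abc$ and $acd$. If $ac$ is on the boundary, omit $d$ and regard the edge as a
strip of width zero. Call a strand in the strip of $ac$ \emph{positive} or
\emph{negative} according to the sign with which a path from $a$ to $c$ crosses it.

Define a path $\beta_b$ in the triangle $abc$ as follows. It starts at $b$ and crosses
all the corner arcs at $b$. It then passes the honeycomb, if there is one, on the side
where it crosses the legs positively. It ends at a point $P_b$ of the side $ac$ without
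further crossings. Define $\beta_d$ and $P_d$ in the same way. Let $\beta_a,\beta_c$ be
the constant paths at $P_a=a$ and $P_c=c$.

For $u\in\{a,b,c,d\}$, let $p_u$ and $q_u$ be the numbers of positive and negative
strands that separate $P_u$ from $a$ in the strip, and put
\[
g_u=|\beta_u|+\tfrac16(p_u+2q_u).
\]
Note that $g_a=p_a=0$ and $0\le p_u\le p_c$.

\begin{proposition}\label{prop:formula}
Let $u,v\in\{a,b,c,d\}$, not both equal to $b$ and not both equal to $d$. If
$\{u,v\}=\{b,d\}$, assume that $ac$ can be flipped. Then
\begin{equation}\label{eq:formula}
\ang{a,u,v}=g_u+g_v+\tfrac12\,|p_u-p_v| .
\end{equation}
\end{proposition}

\begin{proof}
Name the two corners so that $p_u\le p_v$, taking $u=a$ or $v=c$ when these corners
occur. Let $\sigma$ be the segment from $P_u$ to $P_v$ in the strip; it runs along a side
if both points are on that side. We may assume that it avoids the small disks in which
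crossings are resolved. The ladder is straight, so $\sigma$ meets each strand at most
once. It crosses $p_v-p_u$ positive strands away from $a$. It crosses $|q_v-q_u|$
negative strands, away from $a$ if $q_u\le q_v$ and toward $a$ otherwise.

\emph{The tripod.} Let
\[
\begin{array}{llll}
\text{center }P_u,\quad&\gamma_2=\beta_v\bar\sigma,\quad&\gamma_3=\beta_u,\quad
 &\text{if }q_u\le q_v;\\[2pt]
\text{center }P_v,&\gamma_2=\beta_v,&\gamma_3=\beta_u\sigma,&\text{if }q_u>q_v.
\end{array}
\]
Let $\gamma_1$ run from $a$ to the center along a side of the strip. These legs project
to an embedded tripod in $\hat S$, or to an arc if a corner is repeated. In the two cases,
$|\gamma_1|+|\gamma_2|+|\gamma_3|$ exceeds $|\beta_u|+|\beta_v|$ by
\[
\frac{p_u+2q_u}{3}+\frac{2(p_v-p_u)+(q_v-q_u)}{3}
\qquad\text{and}\qquad
\frac{p_v+2q_v}{3}+\frac{(p_v-p_u)+(q_u-q_v)}{3}
\]
respectively. Both equal $\frac13(2p_v-p_u+q_u+q_v)$, so the total is the right side of
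\eqref{eq:formula}.

\emph{The coloring.} In the strip, give color $1$ to the negative strands, color $2$ to
the positive strands, and color $3$ to the rungs. The values of $k$ for which a single
crossing is $k$-tight are as follows.
\[
\begin{array}{l|cc}
&\text{away from }a&\text{toward }a\\\hline
\text{positive strand}&1,\ 3&2\\
\text{negative strand}&1&2,\ 3
\end{array}
\]
Hence $\gamma_1$ is $1$-tight, $\bar\sigma$ is $2$-tight if $q_u\le q_v$, and $\sigma$ is
$3$-tight if $q_u>q_v$.

It remains to make $\beta_u$ $3$-tight and $\beta_v$ $2$-tight. This puts at most one
requirement on each triangle, so it is enough to make $\beta_b$ $k$-tight for a given
$k$. The corner arcs at $a$ and $c$ inherit their colors from the strip. The corner arcs
at $b$ do not meet the strip, and we color them as tightness requires. The legs of the
honeycomb on $ac$ are equally directed, so they have one color $l$. Color the honeycomb by
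the three directions of its edges, so that these legs have color $l$ and the legs crossed
by $\beta_b$ have a color other than $k$ and $l$. Then $\beta_b$ is $k$-tight.

Extend the coloring by Lemma \ref{lem:extend}. Lemma \ref{lem:certificate} now gives
\eqref{eq:formula}.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw[gray] (-1,2.2)--(-4.5,0)--(-1,-2.2)--cycle;
\draw[gray] (1,2.2)--(4.5,0)--(1,-2.2)--cycle;
\draw[gray,dashed] (-1,2.2)--(1,2.2) (-1,-2.2)--(1,-2.2);
\node[above] at (0,2.2) {$a$}; \node[below] at (0,-2.2) {$c$};
\node[left] at (-4.5,0) {$b$}; \node[right] at (4.5,0) {$d$};
\begin{scope}[blue]
\draw[ar=.85] (1,-.4)--(-1,1.4); \draw[ar=.35] (1,-1.4)--(-1,0);
\draw[ar=.92] (-1,-1.4)--(1,1.4);
\draw[ar] (-1,1.4)--(-1.7,1.76); \draw[ar] (-1.7,-1.76)--(-1,-1.4);
\draw[ar] (-1,0)--(-2.3,0); \draw[ar=.35] (-2.75,1.1)--(-2.3,0);
\draw[ar] (-2.75,-1.1)--(-2.3,0);
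\draw[ar] (1,1.4)--(1.7,1.76); \draw[ar] (1.7,-1.76)--(1,-1.4);
\draw[ar] (2.4,-1.32)--(1,-.4);
\end{scope}
\begin{scope}[red,thick]
\draw[ar=.35] (-1,2.2)--(-1,.7); \draw[ar=.4] (-4.5,0)--(-1,.7);
\draw[ar=.5] (4.5,0)--(1,.5); \draw[ar=.85] (1,.5)--(-1,.7);
\fill (-1,.7) circle (2pt) (1,.5) circle (2pt);
\end{scope}
\node at (-1.35,.98) {\small $P_b$}; \node at (1.35,.78) {\small $P_d$};
\node at (-3.2,-.05) {\small $\beta_b$}; \node at (2.8,-.1) {\small $\beta_d$};
\end{tikzpicture}
\caption{A good diagram (blue) and a minimal tripod on $a,b,d$ (red). The dashed sides
are collapsed to points.}
\label{fig:tripod}
\end{figure}

\begin{example}
In Figure \ref{fig:tripod} the positive strands point left. We have
$(p_b,q_b)=(1,0)$, $(p_d,q_d)=(0,1)$, $|\beta_b|=\frac13$ and $|\beta_d|=0$. Formula
\eqref{eq:formula} gives $\ang{a,b,d}=\frac12+\frac13+\frac12=\frac43$, which is attained
by the four positive crossings of the red tripod.
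\end{example}

\begin{theorem}\label{thm:bij}
The map $i_\T$ is a bijection from $\WA$ onto $\Hive(\T)$.
\end{theorem}

\begin{proof}
We compute the rhombus numbers of $i_\T([W_\n])$. In the notation above,
\eqref{eq:formula} gives
\begin{align*}
R(a;a)&=\ang{a,a,b}+\ang{a,a,c}-\ang{a,b,c}=p_b,\\
R(a;c)&=\ang{a,a,c}+\ang{a,b,c}-\ang{a,c,c}-\ang{a,a,b}=p_c-p_b .
\end{align*}
If the legs of the honeycomb on $ac$ are positive strands, then the circuit $b,a,c$
crosses all legs positively. So $\beta_b$ passes along the side $ba$, and those legs do
not separate $P_b$ from $a$. If they are negative strands, they do not count toward $p_b$.
In all cases $p_b=n_a^+$, and then $p_c-p_b=n_c^-+x_{ac}$ by \eqref{eq:count}.

The ordered pair of corners $(a,c)$ was arbitrary. Hence all rhombus numbers are given by
\eqref{eq:type}. That is, $i_\T([W_\n])$ is a hive, and Lemma \ref{lem:hive} assigns to it
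the type $\n$.

By Proposition \ref{prop:list}, every element of $\WA$ is some $[W_\n]$. So $i_\T$ takes
values in $\Hive(\T)$. It is injective because its value determines $\n$. Finally, if a
hive $H$ has type $\n$, then $\n$ is admissible and $i_\T([W_\n])=H$, by Lemma
\ref{lem:hive}.
\end{proof}

\begin{remark}
The proof shows that homotopic reduced webs are related by $\approx$. Theorem
\ref{thm:main} therefore holds equally if $\WA$ is defined by isotopies and parallel
moves.
\end{remark}

\subsection{Compatibility}

\begin{theorem}\label{thm:flip}
For any two ideal triangulations, $i_{\T'}=\varphi_{\T',\T}\circ i_\T$.
\end{theorem}

\begin{proof}
It suffices to treat the flip of the diagonal $ac$ in a quadrilateral $abcd$. The numbers
$\ang{u,v,w}$ depend only on $[W]$, so the coordinates common to $\T$ and $\T'$ agree. By
Proposition \ref{prop:list} we may take $W=W_\n$. With $G=g_b+g_c+g_d+\frac12p_c$, formula
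\eqref{eq:formula} gives
\begin{align*}
\ang{a,a,c}+\ang{a,b,d}&=G+\tfrac12|p_b-p_d|,\\
\ang{a,a,b}+\ang{a,c,d}&=G+\tfrac12(p_b-p_d),\\
\ang{a,a,d}+\ang{a,b,c}&=G+\tfrac12(p_d-p_b).
\end{align*}
The first line is the maximum of the other two, which is the relation \eqref{eq:oct} at
$a$. Reversing the diagonal gives the relation at $c$. The same argument for $\T'$ and its
diagonal $bd$ gives the relations at $b$ and $d$.
\end{proof}

\section{Fock--Goncharov Moduli Spaces}

We recall from \cite{GS15} the following description of the tropical cone; see
\cite[Section 4.2]{SSW23} for the sign convention used here. For each $\T$, the
tropicalized Fock--Goncharov coordinates define a bijection
\[
\alpha_\T:\ \mathcal A^+_{\operatorname{PGL}_3,\hat S}(\mathbb Z^t)\longrightarrow\Hive(\T),
\]
and these bijections satisfy $\alpha_{\T'}=\varphi_{\T',\T}\circ\alpha_\T$.

By Theorems \ref{thm:bij} and \ref{thm:flip}, the composite
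\[
\alpha_\T^{-1}\circ i_\T:\ \WA\longrightarrow
\mathcal A^+_{\operatorname{PGL}_3,\hat S}(\mathbb Z^t)
\]
is a bijection that does not depend on $\T$. In particular it commutes with the mapping
class group. This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{SSW23}

\bibitem[DS20a]{DS20a} D.~C. Douglas and Z.~Sun, \emph{Tropical Fock--Goncharov
coordinates for $\mathrm{SL}_3$-webs on surfaces I: construction}, arXiv:2011.01768.

\bibitem[DS20b]{DS20b} D.~C. Douglas and Z.~Sun, \emph{Tropical Fock--Goncharov
coordinates for $\mathrm{SL}_3$-webs on surfaces II: naturality}, Algebr. Comb.
\textbf{8} (2025), 101--156.

\bibitem[EL26]{EL26} N.~Early and T.~Lam, \emph{Scaffolds for higher tropical
Grassmannians: foundations}, arXiv:2604.25211.

\bibitem[FG06]{FG06} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and
higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006),
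1--211.

\bibitem[FKK13]{FKK13} B.~Fontaine, J.~Kamnitzer and G.~Kuperberg, \emph{Buildings,
spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

\bibitem[FS22]{FS22} C.~Frohman and A.~S. Sikora, \emph{$SU(3)$-skein algebras and webs
on surfaces}, Math. Z. \textbf{300} (2022), 33--56.

\bibitem[GS15]{GS15} A.~Goncharov and L.~Shen, \emph{Geometry of canonical bases and
mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633.

\bibitem[H91]{H91} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl.
\textbf{40} (1991), 189--194.

\bibitem[ISY25]{ISY25} T.~Ishibashi, Z.~Sun and W.~Yuasa, \emph{Bounded
$\mathfrak{sp}_4$-laminations and their intersection coordinates}, arXiv:2509.25014.

\bibitem[KK99]{KK99} M.~Khovanov and G.~Kuperberg, \emph{Web bases for
$\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem[KT99]{KT99} A.~Knutson and T.~Tao, \emph{The honeycomb model of
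$GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math.
Soc. \textbf{12} (1999), 1055--1090.

\bibitem[K96]{K96} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math.
Phys. \textbf{180} (1996), 109--151.

\bibitem[LO15]{LO15} I.~Le and E.~O'Dorney, \emph{Geometry of positive configurations in
affine buildings}, arXiv:1511.00165.

\bibitem[N42]{N42} M.~H.~A. Newman, \emph{On theories with a combinatorial definition of
``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\bibitem[SSW23]{SSW23} L.~Shen, Z.~Sun and D.~Weng, \emph{Intersections of dual
$\mathrm{SL}_3$-webs}, arXiv:2311.15466.

\bibitem[SW07]{SW07} A.~S. Sikora and B.~W. Westbury, \emph{Confluence theory for graphs},
Algebr. Geom. Topol. \textbf{7} (2007), 439--478.

\bibitem[T90]{T90} W.~P. Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly
\textbf{97} (1990), 757--773.

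\end{thebibliography}

\end{document}
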